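# A short proof of the sharp privacy theorem for exponential-mechanism PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun and Dudeja determined the exact high-dimensional privacy loss of the exponential mechanism for principal component analysis. We give a short proof of their theorem at full strength. Their argument is built to avoid the mechanism's normalizing constant. We compute that constant to relative error $O(p^{-1/2})$, by integrating out one row of a Gaussian matrix. The theorem then follows from a second-order expansion. The proof also gives a rate for the Rényi divergence, and it recovers their utility and sampling theorems with rates.

## 1. Introduction

### 1.1 The theorem

Fix $k\ge1$. For a symmetric $p\times p$ matrix $\Sigma$ and $\beta>0$, let $\nu_\Sigma$ be the law on $\{V\in\mathbb R^{p\times k}:V^\top V=I\}$ with density

$$Z(\Sigma)^{-1}\exp\Big(\frac{p\beta}{2}\operatorname{Tr}V^\top\Sigma V\Big)$$

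with respect to the uniform probability measure.

A *dataset* $X$ is a multiset of $n$ vectors in $\mathbb R^p$ of norm at most $\sqrt p$. A *neighbor* $\tilde X$ is obtained by adding or removing one such vector. Put $\Sigma(X)=\frac1n\sum_{x\in X}xx^\top$. The exponential mechanism [MT, CSS] outputs a sample from $\nu=\nu_{\Sigma(X)}$. Write $\tilde\nu=\nu_{\Sigma(\tilde X)}$ and $L=\log(d\tilde\nu/d\nu)$.

Privacy is measured by the Rényi divergence [Mi], for $\alpha>1$, and the trade-off function [DRS], for $\alpha\in[0,1]$:

$$D_\alpha(\tilde\nu\|\nu)=\frac{\log\mathbb E_\nu e^{\alpha L}}{\alpha-1},\qquad T[\nu,\tilde\nu](\alpha)=\min\{1-\mathbb E_{\tilde\nu}\phi:\ 0\le\phi\le1,\ \mathbb E_\nu\phi\le\alpha\}.$$

For the pair $N(0,1)$, $N(\rho,1)$ these equal $\alpha\rho^2/2$ and $\tau_\rho(\alpha)=\Phi(\Phi^{-1}(1-\alpha)-\rho)$.

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$, with orthonormal eigenvectors $u_1,\dots,u_p$. **Throughout, $j,l$ range over $1,\dots,k$, and $i$ ranges over $k+1,\dots,p$.**

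**Theorem 1** (Yun–Dudeja [YD, Theorem 2]). *Consider a sequence of datasets with $p\to\infty$, and let $\Sigma=\Sigma(X)$. Assume that*

- *$n/p^{3/2}\to\theta\in(0,\infty)$;*
- *$\lambda_1,\dots,\lambda_{k+1}$ have finite limits $\gamma_1,\dots,\gamma_{k+1}$, and $\Delta=\gamma_k-\gamma_{k+1}>0$;*
- *$\frac1{p-k}\sum_i\delta_{\lambda_i}$ converges weakly to $\mu$;*
- *$\beta\to\beta_*\in(H_\mu(\gamma_k),\infty)$, where $H_\mu(z)=\int(z-s)^{-1}\mu(ds)$.*

*Then, for every admissible $\alpha$,*

$$\inf_{\tilde X}T[\nu,\tilde\nu](\alpha)\to\tau_\sigma(\alpha),\qquad \sup_{\tilde X}D_\alpha(\tilde\nu\|\nu)\to\frac{\alpha\sigma^2}{2}.$$

*Here, with $H_\mu$ and $H_\mu'$ evaluated at $\gamma_k$,*

$$\sigma^2=\begin{cases}\dfrac1{2\Delta\theta^2}\,\dfrac{(\beta_*-H_\mu)^2}{2(\beta_*-H_\mu)+\Delta H_\mu'}&\text{if }\beta_*\ge H_\mu-\Delta H_\mu',\\[3mm] -\dfrac{H_\mu'}{2\theta^2}&\text{otherwise.}\end{cases}$$

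### 1.2 Previous work

The only proof I know is the original one [YD, §5 and Appendices A–D]. It has five stages.

1. The spherical-integral asymptotics of Guionnet–Maïda [GM] and Guionnet–Husson [GH] give a law of large numbers, which is their utility theorem.
2. This and a contiguity lemma of Mukherjee–Xu [MX] give a Gaussian approximation of $\nu$ in total variation.
3. Chatterjee's second-order Poincaré inequality [Ch] gives a central limit theorem for linear statistics of $VV^\top$.
4. Eigenvector perturbation bounds, [MX] and Le Cam's lemmas give the limit law of $L$ and the privacy quantities.
5. Approximate triangle inequalities transfer these to actual neighbors, and the variance is maximized.

Yun and Dudeja explain why they avoid $Z$ [YD, §5.4.2]. The results of [GM, GH] that they use give $\log Z$ to within $o(p)$, while the privacy theorem needs differences of $\log Z$ to within $o(1)$.

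Finer approximations of $Z$ have been studied in other settings. They include steepest descent for $k=1$ and spiked Wigner matrices [BL], Laplace and saddlepoint approximations [BW, KPW], and zonal-polynomial expansions [BR]. We use none of these.

### 1.3 What is new

We replace the five stages by a direct evaluation of $Z$, a Taylor expansion, and a short maximization. The key new step is the one-row identity (3) below. The coordinates in Lemma 1 and the extremal neighbor in Lemma 5 are due to [YD], and we derive both from scratch.

We prove a finite-dimensional statement that needs no limiting spectrum. Put

$$H(z)=\frac1p\sum_i\frac1{z-\lambda_i}.$$

Fix $\kappa\in(0,1)$ and consider the conditions

$$\|\Sigma\|\le\kappa^{-1},\qquad\lambda_k-\lambda_{k+1}\ge\kappa,\qquad\kappa\le\beta\le\kappa^{-1},\tag{A}$$

$$\beta-H(\lambda_k)\ge\kappa.\tag{B}$$

Matrix norms are operator norms. The constants $c,C>0$ and all error bounds depend only on $k$, $\kappa$, and the fixed parameter $t$ or $\alpha$ when one is present. We always take $p$ large in terms of these. Define

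$$a=-H'(\lambda_k),\qquad b=\frac{\beta-H(\lambda_k)}{\lambda_k-\lambda_{k+1}},\qquad h=\max(a,b),\qquad\sigma_p^2=\frac{p^3}{2n^2}\cdot\frac{h^2}{2h-a}.$$

**Theorem 2.** *Suppose that $\Sigma(X)$ satisfies (A) and (B), and that $n\ge\kappa p^{3/2}$. There are numbers $v=v(\tilde X)\ge0$, with $\max_{\tilde X}v=\sigma_p^2$, such that uniformly in $X$ and $\tilde X$:*

1. *$\log\mathbb E_\nu e^{tL}=\frac12t(t-1)v+O(p^{-1/2})$ for each $t\in\mathbb R$. In particular, $D_\alpha(\tilde\nu\|\nu)=\alpha v/2+O(p^{-1/2})$.*
2. *$T[\nu,\tilde\nu](\alpha)=\tau_{\sqrt v}(\alpha)+o(1)$ for each $\alpha\in[0,1]$.*

**Theorem 2 implies Theorem 1.** Eventually all $\lambda_i$ lie in $[0,\gamma_k-\Delta/2]$. On this interval $(\lambda_j-s)^{-1}$ converges uniformly to the bounded continuous function $(\gamma_j-s)^{-1}$. Hence $H(\lambda_j)\to H_\mu(\gamma_j)$ and $H'(\lambda_j)\to H'_\mu(\gamma_j)$. So the hypotheses of Theorem 2 eventually hold for some $\kappa$. Also $\sigma_p\to\sigma$, with the two formulas for $\sigma^2$ corresponding to $h=b$ and $h=a$. Now take the supremum in part 1 and the infimum in part 2, using that $\tau_\rho(\alpha)$ is continuous and nonincreasing in $\rho$. ∎

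### 1.4 Tools

Besides the residue theorem, Weyl's eigenvalue inequalities and the Neyman–Pearson lemma, we use three textbook facts. For a symmetric $k\times k$ matrix $S$, put

$$w(S)=(\det S)^{-1/2}\ \text{ if }S\succ0,\qquad w(S)=0\ \text{ otherwise}.$$

- **Haar blocks** ([Ea, Proposition 7.3]; see also [Ji, Lemma 2.5]). If $V$ is uniform and $p\ge2k$, its last $p-k$ rows have Lebesgue density proportional to $W\mapsto w(I-W^\top W)$.
- **Bernstein's inequality** [Ve, Theorem 2.8.1]. A sum of at most $p$ independent centered variables with subexponential norms $O(1/p)$ exceeds $r\in(0,1]$ in absolute value with probability at most $2e^{-cpr^2}$.
- **Curtiss's theorem** [Cu]. If moment generating functions converge on $\mathbb R$ to the finite moment generating function of some law, then the distributions converge weakly to that law.

## 2. The normalizing constant

Work in the eigenbasis of $\Sigma$.

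**Lemma 1.** *A uniform $V$ can be written as*

$$V=\begin{pmatrix}S^{1/2}\\ W\end{pmatrix}R,\qquad S=I-W^\top W,\tag{1}$$

*where $R$ is a uniform $k\times k$ orthogonal matrix, and $W$ is independent of $R$ with density proportional to $w(S)$. Moreover,*

$$\operatorname{Tr}V^\top\Sigma V=\sum_j\lambda_j-\sum_{i,j}(\lambda_j-\lambda_i)W_{ij}^2.\tag{2}$$

*Proof.* Let $Y$ be the top $k\times k$ block of $V$, which is almost surely invertible, and let $Y'$ be the bottom block. Put $R=(YY^\top)^{-1/2}Y$ and $W=Y'R^\top$. The matrix $VR^\top$ has blocks $(YY^\top)^{1/2}$ and $W$, and its columns are orthonormal. This gives (1).

Replacing $Y$ by $AY$, for a fixed orthogonal $A$, preserves the law of $V$, fixes $Y'$, and sends $R$ to $AR$. So $R$ is uniform and independent of $Y'$. The Haar-block density of $Y'$ is invariant under right multiplication by orthogonal matrices. Hence, given $R$, the matrix $W$ has that same density.

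Finally, the trace equals $\sum_j\lambda_jS_{jj}+\sum_{i,j}\lambda_iW_{ij}^2$, and $S_{jj}=1-\sum_iW_{ij}^2$. ∎

Under $\nu_\Sigma$, then, $W$ is a Gaussian matrix reweighted by $w(S)$. The difficulty is that $w$ is unbounded. The next lemma removes it.

**Lemma 2.** *Let $G$ be a $(p-k)\times k$ matrix of independent centered Gaussians with variances in $[c/p,C/p]$. Put $S=I-G^\top G$ and $M=\mathbb ES$. Then $\mathbb E\|S-M\|=O(p^{-1/2})$, and for $0<r\le1$,*

$$\mathbb P(\|S-M\|>r)\le Ce^{-cpr^2},\qquad\mathbb E\big[w(S);\ \|S-M\|>r\big]\le Cp^{k/2}e^{-cpr^2}.$$

*Proof.* Each entry of $S-M$ is a sum of $p-k$ independent centered variables with subexponential norms $O(1/p)$. Its variance is $O(1/p)$, and Bernstein's inequality applies. This proves the first two bounds.

For any $k\times k$ matrix $B\succ0$, the substitution $y=B^{1/2}z$ gives

$$\int_{\mathbb R^k}w(B-yy^\top)\,dy=\int_{|z|<1}\frac{dz}{\sqrt{1-|z|^2}}<\infty.\tag{3}$$

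Indeed, $\det(B-yy^\top)=(1-|z|^2)\det B$, and the Jacobian is $(\det B)^{1/2}$. The right side of (3) **does not depend on $B$**. If $B$ is not positive definite, the left side is zero.

Let $y^\top$ be the first row of $G$. Then $S=B-yy^\top$ with $B$ independent of $y$, and the density of $y$ is at most $Cp^{k/2}e^{-cp|y|^2}$. If $\|S-M\|>r$, then $\|B-M\|>r/2$ or $|y|^2>r/2$. Integrating over $y$ first and using (3),

$$\mathbb E\big[w(S);\|S-M\|>r\big]\le Cp^{k/2}\Big(\mathbb P(\|B-M\|>r/2)+e^{-cpr}\Big).$$

The probability on the right is at most $\mathbb P(\|S-M\|>r/4)+\mathbb P(|y|^2>r/4)\le Ce^{-cpr^2}$. ∎

**Lemma 3.** *Under (A) and (B),*

$$\log Z(\Sigma)=c_{p,k,\beta}+\frac{p\beta}2\sum_j\lambda_j-\frac12\sum_{i,j}\log(\lambda_j-\lambda_i)-\frac12\sum_j\log\Big(1-\frac{H(\lambda_j)}\beta\Big)+O(p^{-1/2}),\tag{4}$$

*where the real number $c_{p,k,\beta}$ does not depend on $\Sigma$.*

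*Proof.* In Lemma 2, take $\operatorname{Var}G_{ij}=1/(p\beta(\lambda_j-\lambda_i))$. Lemma 1 gives the exact formula

$$Z(\Sigma)=\exp\Big(c_{p,k,\beta}+\frac{p\beta}2\sum_j\lambda_j\Big)\prod_{i,j}(\lambda_j-\lambda_i)^{-1/2}\cdot\mathbb E\,w(S).$$

Here $M=\operatorname{diag}(1-H(\lambda_j)/\beta)$, and $\kappa^2I\preceq M\preceq I$ because $H$ is positive and decreasing on $(\lambda_{k+1},\infty)$. So $w(M)\le C$, and $w$ is $C$-Lipschitz on the ball $\|S-M\|\le\kappa^2/2$. Use the first bound of Lemma 2 inside this ball and the other two outside it. This gives

$$\mathbb E|w(S)-w(M)|=O(p^{-1/2}).\tag{5}$$

Since $w(M)\ge1$, taking logarithms gives (4). ∎

## 3. A rank-one perturbation

For $\xi\in\mathbb R^p$ with $|\xi|\le1$, put $q_r=\langle\xi,u_r\rangle^2$ for $1\le r\le p$, and define

$$Q(\xi)=\sum_{j,l}K_{jl}\,q_jq_l+2\sum_{i,j}\frac{\beta-H(\lambda_j)}{\lambda_j-\lambda_i}\,q_jq_i,\qquad K_{jl}=\frac1p\sum_i\frac1{(\lambda_j-\lambda_i)(\lambda_l-\lambda_i)}.$$

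**Lemma 4.** *Assume (A) and (B). There is a number $\ell=\ell(\Sigma,\beta,\xi)$ such that, for $\varepsilon=O(p^{-1/2})$,*

$$\log Z(\Sigma+\varepsilon\xi\xi^\top)-\log Z(\Sigma)=\frac{p\varepsilon}2\,\ell+\frac{p\varepsilon^2}4\,Q(\xi)+O(p^{-1/2}).$$

*Proof.* Let $\lambda_1'\ge\dots\ge\lambda_p'$ be the perturbed eigenvalues. By Weyl's inequalities, the differences $\lambda'_r-\lambda_r$ are all nonnegative or all nonpositive. Their sum is $\varepsilon|\xi|^2$, so

$$\sum_{r=1}^p|\lambda_r'-\lambda_r|\le|\varepsilon|.\tag{6}$$

Thus the perturbed matrix satisfies (A) and (B) with $\kappa/2$, and (4) applies to both matrices. By (6), the last sum in (4) changes by $O(|\varepsilon|)$. Also by (6), replacing each $\lambda_i'$ by $\lambda_i$ in $\sum_{i,j}\log(\lambda_j'-\lambda_i')$ costs $O(|\varepsilon|)$ in total. The difference to be computed is therefore

$$\frac p2\sum_j\big(f(\lambda_j')-f(\lambda_j)\big)+O(p^{-1/2}),\qquad f(z)=\beta z-\frac1p\sum_i\log(z-\lambda_i).\tag{7}$$

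The function $f$ is analytic on $\operatorname{Re}z>\lambda_{k+1}$, and $f'=\beta-H$.

We expand (7) by the standard contour method of perturbation theory [Ka], which allows repeated eigenvalues. Let $\Gamma$ be the circle with diameter $[\lambda_k-\kappa/2,\lambda_1+\kappa/2]$. It has bounded length, lies at distance at least $\kappa/2$ from the spectrum of $\Sigma$, and encloses exactly the top $k$ eigenvalues of each matrix. We have

$$\frac{\det(z-\Sigma-\varepsilon\xi\xi^\top)}{\det(z-\Sigma)}=1-\varepsilon m(z),\qquad m(z)=\sum_{r=1}^p\frac{q_r}{z-\lambda_r}.$$

On $\Gamma$, both $m$ and $f'$ are $O(1)$, so $\log(1-\varepsilon m)$ is defined there by its power series. The argument principle and integration by parts give

$$\sum_j\big(f(\lambda_j')-f(\lambda_j)\big)=-\oint_\Gamma f'\log(1-\varepsilon m)\frac{dz}{2\pi\mathrm i}=\varepsilon\oint_\Gamma f'm\frac{dz}{2\pi\mathrm i}+\frac{\varepsilon^2}2\oint_\Gamma f'm^2\frac{dz}{2\pi\mathrm i}+O(|\varepsilon|^3).$$

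Call the first integral on the right $\ell$. In the second, expand $m^2$ and take residues.

- The coefficient of $q_jq_l$ is $(f'(\lambda_j)-f'(\lambda_l))/(\lambda_j-\lambda_l)$, or $f''(\lambda_j)$ if $\lambda_j=\lambda_l$. In both cases this is $K_{jl}$.
- The terms $q_jq_i$ and $q_iq_j$ each have coefficient $f'(\lambda_j)/(\lambda_j-\lambda_i)$.
- Terms with both indices above $k$ have no pole inside $\Gamma$.

So the second integral is $Q(\xi)$. Substitute in (7), and note that $p|\varepsilon|^3=O(p^{-1/2})$. ∎

**Lemma 5.** *Under (A) and (B), $Q\ge0$ and $\max_{|\xi|\le1}Q(\xi)=h^2/(2h-a)$.*

*Proof.* All coefficients of $Q$ are positive, and $K_{jl}\le K_{kk}=a$. Since $H$ is convex on $(\lambda_{k+1},\infty)$,

$$\beta-H(\lambda_j)\le b(\lambda_k-\lambda_{k+1})+a(\lambda_j-\lambda_k)\le h(\lambda_j-\lambda_i).$$

Put $s=\sum_jq_j$, so that $\sum_iq_i\le1-s$. Then

$$Q(\xi)\le as^2+2hs(1-s)\le\frac{h^2}{2h-a}.$$

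The second inequality is an equality at $s=h/(2h-a)\in(0,1]$. For this $s$, take $\xi=\sqrt s\,u_k+\sqrt{1-s}\,u_{k+1}$. Then $Q(\xi)=as^2+2bs(1-s)$. This attains the bound, because either $b=h$ or $s=1$. ∎

## 4. Proof of Theorem 2

Let $\sqrt p\,\xi$ be the vector added or removed, and put

$$v=\frac{p^3}{2n^2}\,Q(\xi).$$

Every $\xi$ in the unit ball arises from an addition. So Lemma 5 gives $v\ge0$ and $\max v=\sigma_p^2=O(1)$.

**Part 1.** Write $\Sigma=\Sigma(X)$ and $\Sigma(\tilde X)=\Sigma+E$. Then

$$E=\delta\,(p\,\xi\xi^\top-\Sigma),$$

where $\delta=1/(n+1)$ for an addition and $\delta=-1/(n-1)$ for a removal. Put $\psi(t)=\log Z(\Sigma+tE)-\log Z(\Sigma)$. By definition, $L=\frac{p\beta}2\operatorname{Tr}V^\top EV-\psi(1)$, so

$$\log\mathbb E_\nu e^{tL}=\psi(t)-t\psi(1).\tag{8}$$

The definition of $Z$ gives $|\log Z(A)-\log Z(A')|\le\frac12p\beta k\|A-A'\|$ for all symmetric $A,A'$. Dropping the term $-\delta\Sigma$ from $E$ therefore changes $\psi(t)$ by $O(p/n)=O(p^{-1/2})$. Now apply Lemma 4 with $\varepsilon=tp\delta$. Since $\delta^2=n^{-2}(1+O(1/n))$, we obtain

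$$\psi(t)=\frac{p^2\delta\ell}2\,t+\frac v2\,t^2+O(p^{-1/2}).$$

The linear term cancels in (8), which proves part 1.

**Part 2.** At $\alpha=0$ and $\alpha=1$ the two sides agree exactly, because $\nu$ and $\tilde\nu$ have the same null sets. Let $0<\alpha<1$, and let $F^{-1}$ be the quantile function of $L$ under $\nu$. The Neyman–Pearson test accepts on the lowest $1-\alpha$ fraction of values of $L$, randomizing at ties. Hence

$$T[\nu,\tilde\nu](\alpha)=\int_0^{1-\alpha}e^{F^{-1}(s)}\,ds.\tag{9}$$

Take any sequence of admissible pairs $(X,\tilde X)$ with $p\to\infty$, and pass to a subsequence on which $v\to\rho^2$ for some $\rho\ge0$. By part 1 and Curtiss's theorem, $L$ converges in law to $N(-\rho^2/2,\rho^2)$, a point mass if $\rho=0$. Thus $F^{-1}(s)\to\rho\,\Phi^{-1}(s)-\rho^2/2$ for each $s\in(0,1)$. The integrand in (9) is at most $e^{F^{-1}(1-\alpha)}$, which stays bounded. By bounded convergence,

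$$T[\nu,\tilde\nu](\alpha)\to\int_0^{1-\alpha}e^{\rho\Phi^{-1}(s)-\rho^2/2}\,ds=\tau_\rho(\alpha).$$

Every sequence thus has a subsequence along which $T[\nu,\tilde\nu](\alpha)-\tau_{\sqrt v}(\alpha)\to0$. This proves the uniform statement. ∎

The proof of Theorem 1 is now complete.

## 5. Utility and sampling

The privacy proof did not use the utility or sampling theorems of [YD]. Both follow from Lemmas 1 and 2 as well. Let $U=(u_1,\dots,u_p)$ and $U_\star=(u_1,\dots,u_k)$.

**Theorem 3.**

1. *Under (A) alone, $V\sim\nu_\Sigma$ satisfies*
$$\mathbb E\Big\|U_\star^\top VV^\top U_\star-\operatorname{diag}\big(1-H(\lambda_j)/\beta\big)_+\Big\|=O(p^{-1/4}).$$
2. *Assume (A) and (B). Let $G$ be as in the proof of Lemma 3, and let $R$ be an independent uniform $k\times k$ orthogonal matrix. Then the law of*
$$U\begin{pmatrix}(I-G^\top G)_+^{1/2}\\ G\end{pmatrix}R$$
*is within $O(p^{-1/2})$ of $\nu_\Sigma$ in total variation.*

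Since $H(\lambda_j)\to H_\mu(\gamma_j)$ in their setting, part 1 implies [YD, Theorem 1] for every $\beta_*>0$. It also gives the non-asymptotic utility bound suggested as future work in [YD, §3.1]. Part 2 implies [YD, Theorem 4].

*Proof of part 2.* By Lemma 1, under $\nu_\Sigma$ the matrix $R$ is still uniform and independent of $W$. The density of $W$ with respect to the law of $G$ is $w(S)/\mathbb Ew(S)$. By (5), this density is within $O(p^{-1/2})$ of $1$ in $L^1$. ∎

*Proof of part 1.* By (1), $U_\star^\top VV^\top U_\star=S$. Without (B), the Gaussian mean of $S$ need not be positive definite, so we shrink the variances. Tuning a Gaussian reference measure in this way is an idea used in [GM].

Let $\eta=C_1p^{-1/2}\le1/2$, with $C_1$ a large constant. Let $\zeta_j$ be the smallest $\zeta\ge\lambda_j$ with $H(\zeta)\le(1-\eta)\beta$. Since $H(\lambda_j+2/\beta)\le\beta/2$, we have $\zeta_j\le\lambda_j+2/\beta$. So Lemma 2 applies with $\operatorname{Var}G_{ij}=1/(p\beta(\zeta_j-\lambda_i))$, with constants independent of $C_1$. The mean $M$ is diagonal, with

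$$M_{jj}=1-H(\zeta_j)/\beta=\max\{1-H(\lambda_j)/\beta,\ \eta\}.$$

By Lemma 1, the density of $W$ under $\nu_\Sigma$, with respect to the law of this $G$, is proportional to

$$\hat w(S)=w(S)\exp\Big(-\frac{p\beta}2\sum_j(\zeta_j-\lambda_j)S_{jj}\Big)\le w(S).$$

For large $C_1$, the event $\|S-M\|<\eta$ has Gaussian probability at least $1/2$, by Markov's inequality. On this event $0\prec S\preceq I$, and $S_{jj}\le2\eta$ whenever $\zeta_j>\lambda_j$. Hence $\mathbb E\hat w(S)\ge\frac12e^{-2kp\eta}$. Lemma 2 now gives

$$\nu_\Sigma(\|S-M\|>r)\le Cp^{k/2}\exp\big(2kC_1\sqrt p-cpr^2\big).$$

For $r=C_2p^{-1/4}$ with $C_2$ large, this is $O(e^{-\sqrt p})$. Under $\nu_\Sigma$ we always have $\|S-M\|\le1$, so $\mathbb E_{\nu_\Sigma}\|S-M\|=O(p^{-1/4})$. Finally, $M$ is within $\eta$ of $\operatorname{diag}(1-H(\lambda_j)/\beta)_+$. ∎

**Scope.** As in [YD], the privacy theorem concerns $\beta_*>H_\mu(\gamma_k)$. We do not reprove their auxiliary contiguity theorem for perturbations of arbitrary rank, which our argument does not need, or their appendix on rank-based preprocessing.
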